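\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\textbf P}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\G{\mathcal{G}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A factorization of the Prym-Green determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A \emph{paracanonical curve} is a smooth complex curve $C$ of genus $g$, mapped to $\PP^{g-2}$ by a line bundle $K_C\otimes\eta$ with $\eta\in\Pic^0(C)$ non-trivial. The pairs $[C,\eta]$ for which $\eta$ has order $\ell$ form an irreducible moduli space $\cR_{g,\ell}$. While studying the Kodaira dimension of $\cR_{g,2}$, Farkas and Ludwig were led to the \emph{Prym-Green Conjecture} (\cite{FL} Conjecture 0.7), later extended to all levels in \cite{CEFS}. It predicts that the general point of $\cR_{g,\ell}$ gives a paracanonical curve with a natural resolution. In even genus $g=2k\geq 6$ this amounts to the single vanishing
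\begin{equation}\label{pg}
K_{k-2,1}(C,K_C\otimes\eta)=0.
\end{equation}
The group in (\ref{pg}) is the kernel of a square matrix, whose cokernel is $K_{k-3,2}(C,K_C\otimes\eta)$. The question is therefore whether a determinant vanishes identically.

In odd genus the conjecture is a theorem of Farkas and Kemeny, for every level \cite{FK2}. In even genus and high level, the same authors determined the resolution apart from the two groups just mentioned \cite{FK1}. The vanishing (\ref{pg}) itself is known in only finitely many genera. It has been checked by computer for small $\ell$ and $g\leq 18$ in \cite{CEFS}, with the exception of $(g,\ell)=(8,2)$ and $(16,2)$, and by Payne and Willwacher \cite{PW} for $\ell=2$ and $20\leq g\leq 30$. In the two exceptional cases the conjecture is false, see \cite{CFVV} and \cite{T}.

Our goal was to prove (\ref{pg}) in every even genus for $\ell\geq 3$. \emph{We do not reach this goal, and we settle no new genus.} We prove that in every even genus the Prym-Green matrix degenerates to a direct sum of $k-2$ square matrices, that these control all levels $\ell\geq 3$ simultaneously, and that two of them are invertible. The invertibility of the others is left open.

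The degeneration is the following. We fix $k\geq 3$, an elliptic curve $E$ with a line bundle $A$ of degree $k$, and the curve $R=\PP^1$ with the line bundle $B=\OO_R(k-2)$. Setting $V_1:=H^0(E,A)$ and $V_2:=H^0(R,B)$, we embed $E$ and $R$ in complementary linear subspaces of $\PP(V_1\oplus V_2)=\PP^{2k-2}$. We choose distinct points $x_1,\ldots,x_{2k}\in E$ and distinct points $y_1,\ldots,y_{2k}\in R$, denote by $\Lambda_j$ the line through $x_j$ and $y_j$, and set
$$Y:=E\cup R\cup\Lambda_1\cup\ldots\cup\Lambda_{2k}\subset\PP^{2k-2}.$$
This is a nodal curve of genus $g=2k$ and degree $2g-2$. It is preserved by the torus which rescales $V_1$ and $V_2$, so its syzygies are bigraded.

Let $M_A$ and $M_B$ be the kernels of the evaluation maps of $A$ and $B$. For $u,v\geq 1$ with $u+v=k-1$, we introduce the vector bundles
$$F_u:=\wedge^{u-1}M_A\otimes A\ \ \mbox{ and }\ \ G_v:=\wedge^{v-1}M_B\otimes B.$$
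The Koszul differential gives inclusions $\wedge^uV_1\subset H^0(F_u)$ and $\wedge^vV_2\subset H^0(G_v)$. We consider the space of sections
$$S_{u,v}:=H^0(F_u)\otimes\wedge^vV_2+\wedge^uV_1\otimes H^0(G_v)\ \subset\ H^0(E\times R,F_u\boxtimes G_v)$$
and its evaluation at the $2k$ points $(x_j,y_j)$ of the surface $E\times R$,
$$\phi_{u,v}:S_{u,v}\longrightarrow\bigoplus_{j=1}^{2k}F_{u|x_j}\otimes G_{v|y_j}.$$

\begin{theorem}\label{split}
There is an isomorphism
$$K_{k-2,1}\bigl(Y,\OO_Y(1)\bigr)\cong\bigoplus_{\substack{u+v=k-1\\ u,v\geq 1}}\Ker(\phi_{u,v}).$$
For each pair $(u,v)$, the source and the target of $\phi_{u,v}$ have the same dimension $2k\binom{k-1}{u-1}\binom{k-2}{v-1}$.
\end{theorem}

The second assertion is the reason for our choice of $Y$. Any torus action splits the Koszul complex, but the blocks are in general rectangular, and then the degenerate curve is forced to have extra syzygies.

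We denote by $r_{u,v}$ the dimension of $\Ker(\phi_{u,v})$ for a general choice of $(E,A,x_j,y_j)$. No torsion condition enters this definition. Nevertheless, these numbers bound the failure of the conjecture at \emph{every} level other than $2$.

\begin{theorem}\label{levels}
For every $\ell\geq 3$ and $k\geq 3$, a general point $[C,\eta]\in\cR_{2k,\ell}$ satisfies
$$\dim K_{k-2,1}(C,K_C\otimes\eta)\leq\sum_{u=1}^{k-2}r_{u,k-1-u}.$$
\end{theorem}

\begin{theorem}\label{outer}
For every $k\geq 3$ one has $r_{1,k-2}=r_{k-2,1}=0$.
\end{theorem}

To prove the Prym-Green Conjecture in genus $2k$ for all $\ell\geq 3$, it is thus enough to exhibit, for each $2\leq u\leq k-3$, one configuration for which $\phi_{u,k-1-u}$ is invertible. The configuration may depend on $u$. In genus $6$ and $8$ there is nothing left to check.

Theorem \ref{levels} rests on a count. With the points $x_j,y_j$ fixed, the ranks of the maps $\phi_{u,v}$ drop for at most $2\binom{2k-4}{k-3}$ line bundles $A$. On the other hand, $Y$ is a limit of level $\ell$ paracanonical curves for at least $\ell^2\binom{2k}{k}$ line bundles $A$. The second number is the larger one.

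Several related constructions appear in the literature. Colombo and Frediani tested the conjecture on binary curves \cite{CF}, and \cite{PW} splits the Prym-Green matrix under a finite cyclic group. Torus gradings of the syzygies of $K3$ carpets and of unions of two scrolls are used for Green's Conjecture by Eisenbud and Schreyer \cite{ES} and by Raicu and Sam \cite{RS}. Elliptic ruled surfaces are the main tool of \cite{FK2}. The smoothing in Section 3 is an instance of the theory of limit roots of \cite{CCC}, see also \cite{CEFS} Section 1.

The paper is organized as follows. Theorem \ref{split} is proved in Section 1. In Section 2 we let $A$ vary and compute the degree of each factor of the determinant. In Section 3 we smooth $Y$ to a curve of level $\ell$ and deduce Theorem \ref{levels}. Section 4 contains the proof of Theorem \ref{outer}.

\section{The syzygies of the curve $Y$}

We work over $\CC$, so tensor products and exterior powers of semistable bundles on a curve are semistable. We use the following facts about vector bundles on an elliptic curve, cf. \cite{A}.
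\begin{itemize}
\item A semistable bundle of positive degree has no $H^1$.
\item A semistable bundle of degree $0$ is an iterated extension of line bundles of degree $0$.
\item If the rank and the degree are coprime, there is exactly one stable bundle of given determinant.
\end{itemize}
The bundle $M_A$ has rank $k-1$ and degree $-k$, and it is stable because $k\geq 3$, cf. \cite{EL}. Therefore $F_u$ is semistable of slope $k(k-u)/(k-1)$. Since $M_B\cong\OO_R(-1)^{\oplus(k-2)}$, the bundle $G_v$ is a direct sum of copies of $\OO_R(k-1-v)$. Both statements hold for $1\leq u,v\leq k-1$.

We set $L:=\OO_Y(1)$. The lines $\Lambda_j$ are pairwise disjoint, and for each $m$ there is an exact sequence
$$0\longrightarrow\bigoplus_{j=1}^{2k}\OO_{\Lambda_j}(m-2)\longrightarrow L^{\otimes m}\longrightarrow A^{\otimes m}\oplus B^{\otimes m}\longrightarrow 0.$$
It shows that $H^1(Y,L^{\otimes m})=0$ for $m\geq 1$ and that $V:=H^0(Y,L)=V_1\oplus V_2$. We give $V_1$ and $V_2$ the bidegrees $(1,0)$ and $(0,1)$. For $m=2$ the sequence yields a decomposition
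\begin{equation}\label{quad}
H^0(Y,L^{\otimes 2})=H^0(A^{\otimes 2})\oplus H^0(B^{\otimes 2})\oplus\bigoplus_{j=1}^{2k}A_{|x_j}\otimes B_{|y_j}
\end{equation}
into pieces of bidegree $(2,0)$, $(0,2)$ and $(1,1)$. The multiplication map from $V_1\otimes V_2$ to the last piece is evaluation at the points $(x_j,y_j)$. By definition,
$$K_{k-2,1}(Y,L)=\frac{\Ker\bigl\{d:\wedge^{k-2}V\otimes V\rightarrow\wedge^{k-3}V\otimes H^0(Y,L^{\otimes 2})\bigr\}}{\wedge^{k-1}V}.$$

\begin{proof}[Proof of Theorem \ref{split}]
We compute this group in each bidegree $(u,v)$ with $u+v=k-1$.

In bidegree $(k-1,0)$ we obtain $H^0(F_{k-1})/\wedge^{k-1}V_1$. This is zero, as both spaces have dimension $k$. In bidegree $(0,k-1)$ we obtain $H^0(G_{k-1})/\wedge^{k-1}V_2$. This is zero as well, since $G_{k-1}\cong\OO_R$.

Assume now that $u,v\geq 1$. An element of $\wedge^{k-2}V\otimes V$ of bidegree $(u,v)$ is a pair
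$$\alpha\in\bigl(\wedge^{u-1}V_1\otimes V_1\bigr)\otimes\wedge^vV_2,\ \ \ \beta\in\wedge^uV_1\otimes\bigl(\wedge^{v-1}V_2\otimes V_2\bigr).$$
According to (\ref{quad}), the equation $d(\alpha,\beta)=0$ has three components. Since
$$H^0(F_u)=\Ker\bigl\{\wedge^{u-1}V_1\otimes V_1\rightarrow\wedge^{u-2}V_1\otimes H^0(A^{\otimes 2})\bigr\},$$
the first says that $\alpha\in H^0(F_u)\otimes\wedge^vV_2$. Likewise, the second says that $\beta\in\wedge^uV_1\otimes H^0(G_v)$. The third says that the section
$$\sigma(\alpha,\beta):=\pm\alpha\pm\beta\in S_{u,v}$$
vanishes at every point $(x_j,y_j)$. The two signs depend only on $(u,v)$.

The map $\sigma$ is onto $S_{u,v}$. Its kernel is isomorphic to the intersection of the two summands defining $S_{u,v}$, that is, to $\wedge^uV_1\otimes\wedge^vV_2$. The boundary of $w\in\wedge^uV_1\otimes\wedge^vV_2\subset\wedge^{k-1}V$ is $(\pm w,\pm w)$, and $\sigma$ sends it to $cw$ for a constant $c$. As $d^2=0$ and some $w$ is non-zero at $(x_1,y_1)$, we have $c=0$. Hence $\Ker(\sigma)$ is exactly the space of boundaries, and the part of bidegree $(u,v)$ of $K_{k-2,1}(Y,L)$ is $\Ker(\phi_{u,v})$.

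It remains to count dimensions. Let $\rho_1:=\binom{k-1}{u-1}$ and $\rho_2:=\binom{k-2}{v-1}$ be the ranks of $F_u$ and $G_v$. Using $k-u=v+1$, we find
\begin{equation}\label{dims}
\begin{aligned}
h^0(F_u)&=\rho_1\frac{k(v+1)}{k-1}, & \dim\wedge^uV_1&=\rho_1\frac{k}{u},\\
h^0(G_v)&=\rho_2(u+1), & \dim\wedge^vV_2&=\rho_2\frac{k-1}{v}.
\end{aligned}
\end{equation}
Consequently
$$\dim S_{u,v}=k\rho_1\rho_2\Bigl(\frac{v+1}{v}+\frac{u+1}{u}-\frac{u+v}{uv}\Bigr)=2k\rho_1\rho_2,$$
which is the dimension of the target of $\phi_{u,v}$.
\end{proof}

\section{The degree of the factors on the Picard variety}

In this section $E$ and the points $x_j,y_j$ are fixed, while $A$ moves in the elliptic curve $P:=\Pic^k(E)$.

\begin{proposition}\label{jump}
The rank of $\phi_{u,v}$ is smaller than its generic value on $P$ for at most $2\binom{k-2}{u-1}\binom{k-2}{v-1}$ line bundles $A\in P$.
\end{proposition}

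\begin{proof}
Let $\cA$ be a Poincar\'e bundle on $E\times P$ having degree $0$ on the curves $\{x\}\times P$. For $m\geq 1$, the direct image $\cV_m$ of $\cA^{\otimes m}$ on $P$ has rank $mk$, and by Grothendieck-Riemann-Roch it has degree $-m^2$. The bundle $\cV_1$ is a Picard bundle, hence stable, cf. \cite{EL}. The same is true for the bundle with fibres $H^0(A(-x_j))=M_{A|x_j}$, which has rank $k-1$ and degree $-1$.

The maps $\phi_{u,v}$ fit into a morphism $\phi:\cS\rightarrow\cT$ of vector bundles of rank $2k\rho_1\rho_2$ on $P$. By what we have just said, $\cT$ is semistable of slope $-(u-1)/(k-1)$. We claim that $\cS$ is semistable of slope $-u/k$.

Let $\cZ$ be the bundle on $P$ with fibres $H^0(F_u)$. For $1\leq i\leq u$ the bundle $\wedge^{u-i}M_A\otimes A^{\otimes i}$ is semistable of positive slope, so it has no $H^1$. The Koszul complex therefore gives an exact sequence
$$0\longrightarrow\cZ\longrightarrow\wedge^{u-1}\cV_1\otimes\cV_1\longrightarrow\wedge^{u-2}\cV_1\otimes\cV_2\longrightarrow\cdots\longrightarrow\cV_u\longrightarrow 0,$$
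from which we get
$$\deg(\cZ)=\sum_{i\geq 1}(-1)^i\Bigl(i^2\binom{k}{u-i}+ik\binom{k-1}{u-i-1}\Bigr).$$
We have $\sum(-1)^ii^2z^i=-z(1-z)/(1+z)^3$ and $\sum(-1)^iiz^i=-z/(1+z)^2$. Thus $-\deg(\cZ)$ is the coefficient of $z^u$ in $\bigl(z+(k-1)z^2\bigr)(1+z)^{k-3}$, that is,
$$-\deg(\cZ)=\binom{k-3}{u-1}+(k-1)\binom{k-3}{u-2}=u\binom{k-2}{u-1}.$$
By (\ref{dims}), the rank of $\cZ$ is $k\binom{k-2}{u-1}$, so $\mu(\cZ)=-u/k$. This is also the slope of $\wedge^u\cV_1$. From the exact sequence
$$0\rightarrow\wedge^u\cV_1\otimes\wedge^vV_2\rightarrow\bigl(\cZ\otimes\wedge^vV_2\bigr)\oplus\bigl(\wedge^u\cV_1\otimes H^0(G_v)\bigr)\rightarrow\cS\rightarrow 0$$
we conclude that $\mu(\cS)=-u/k$. Now $\cS$ is a subbundle of $\wedge^{u-1}\cV_1\otimes\cV_1\otimes H^0(G_v)$, which is semistable of the same slope. The claim follows.

Let $\mathcal I\subset\cT$ be the image of $\phi$, let $s$ be its rank and let $\mathcal I'$ be its saturation. The rank of $\phi$ drops precisely on the support of $\mathcal I'/\mathcal I$. Semistability gives $\deg(\mathcal I)\geq s\mu(\cS)$ and $\deg(\mathcal I')\leq s\mu(\cT)$. Since $\mu(\cT)-\mu(\cS)=(k-u)/k(k-1)$, we obtain
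$$\mathrm{length}(\mathcal I'/\mathcal I)\leq 2k\rho_1\rho_2\cdot\frac{k-u}{k(k-1)}=2\binom{k-2}{u-1}\binom{k-2}{v-1}.$$
\end{proof}

By Vandermonde's identity, these bounds add up to
\begin{equation}\label{total}
\sum_{u+v=k-1}2\binom{k-2}{u-1}\binom{k-2}{v-1}=2\binom{2k-4}{k-3}.
\end{equation}

\section{Smoothing to a curve of level $\ell$}

The following statement is a special case of the theory in \cite{CCC}. We include a direct proof, which also keeps track of the exact order of $\eta$.

\begin{proposition}\label{smooth}
Let $\ell\geq 2$ and let $0<a_1,\ldots,a_{2k}<\ell$ be integers with sum $k\ell$, at least one of which is prime to $\ell$. Assume that $A^{\otimes\ell}\cong\OO_E\bigl(\sum_ja_jx_j\bigr)$. Then a general point $[C,\eta]\in\cR_{2k,\ell}$ satisfies
$$\dim K_{k-2,1}(C,K_C\otimes\eta)\leq\dim K_{k-2,1}(Y,L).$$
\end{proposition}

\begin{proof}
The nodes of a nodal curve can be smoothed independently. We may thus choose a flat projective family $\cY\rightarrow\mathrm{Spec}\,\CC[[t]]$ with special fibre $Y$, having local equation $zw=t^{a_j}$ at $x_j$ and $z'w'=t^{\ell-a_j}$ at $y_j$. Here $z$ and $z'$ restrict to local coordinates on $E$ and $R$ respectively, and vanish on $\Lambda_j$. The generic fibre of $\cY$ is smooth.

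The divisor $\Xi_j:=a_j(\ell-a_j)\Lambda_j$ is Cartier, with local equations $z^{\ell-a_j}$ at $x_j$ and $(z')^{a_j}$ at $y_j$. It has total degree $0$ on $Y$, hence degree $-\ell$ on $\Lambda_j$. Setting $\Xi:=\sum_j\Xi_j$, we find
$$\OO_E(\Xi)=\OO_E\Bigl(\sum_j(\ell-a_j)x_j\Bigr),\ \ \ \OO_R(\Xi)=\OO_R(k\ell),\ \ \ \OO_{\Lambda_j}(\Xi)=\OO_{\Lambda_j}(-\ell).$$
The line bundle $\eta_0:=L\otimes\omega_Y^{\vee}$ restricts to $A(-\sum_jx_j)$ on $E$, to $\OO_R(-k)$ on $R$, and to $\OO_{\Lambda_j}(1)$ on $\Lambda_j$. By our assumption on $A$, the bundle $\eta_0^{\otimes\ell}(\Xi)$ is trivial on every component of $Y$.

The line bundles on $Y$ which are trivial on every component form a torus, in particular a divisible group. After twisting $L$ by one of them, we may assume that $\eta_0^{\otimes\ell}\cong\OO_Y(-\Xi)$. Such a twist is induced by an automorphism of $Y$ rescaling the lines $\Lambda_j$, so it does not change the Koszul groups.

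The lifts of a line bundle from one infinitesimal neighbourhood of $Y$ to the next form a torsor under $H^1(Y,\OO_Y)$, and multiplication by $\ell$ is bijective on this group. Lifting step by step and applying Grothendieck's existence theorem, we extend $\eta_0$ to a line bundle $\eta$ on $\cY$ with $\eta^{\otimes\ell}\cong\OO_{\cY}(-\Xi)$.

On the generic fibre, $\eta$ has order $\ell/e$ for some divisor $e$ of $\ell$. We check that $e=1$. We can write $\eta^{\otimes\ell/e}\cong\OO_{\cY}(-\Xi')$, where $\Xi'$ is a Cartier divisor supported on $Y$ in which $E$ does not appear. Then $e\Xi'-\Xi$ is principal and supported on $Y$, so it is a multiple of $Y$. It does not contain $E$, hence $e\Xi'=\Xi$. Since $\Xi'$ is Cartier at $x_j$, the coefficient $a_j(\ell-a_j)/e$ of $\Lambda_j$ is divisible by $a_j$. So $e$ divides $\ell$ and every $a_j$, and therefore $e=1$.

The geometric generic fibre thus defines a point of $\cR_{2k,\ell}$. Both on $\cY$ and over $\cR_{2k,\ell}$, the groups $K_{k-2,1}$ are the middle cohomology of the fibres of a complex of vector bundles, because $\omega\otimes\eta$ and its square have no $H^1$. Their dimension is upper semicontinuous. As $\cR_{2k,\ell}$ is irreducible, the inequality follows.
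\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
We choose $(E,x_j,y_j)$ general, so that for general $A\in P$ each map $\phi_{u,v}$ has a kernel of dimension $r_{u,v}$. By Proposition \ref{jump} and (\ref{total}), this holds for all $A$ outside a set of at most $2\binom{2k-4}{k-3}$ elements.

To a subset $J\subset\{1,\ldots,2k\}$ with $k$ elements we associate the divisor
$$D_J:=\sum_{j\in J}x_j+(\ell-1)\sum_{j\notin J}x_j$$
of degree $k\ell$ on $E$. Since $\ell\geq 3$, these divisors are distinct. Since the points $x_j$ are general, no two of them are linearly equivalent. Each $\OO_E(D_J)$ has $\ell^2$ roots of order $\ell$, so we obtain $\ell^2\binom{2k}{k}$ distinct line bundles $A$ to which Proposition \ref{smooth} applies. As
$$\ell^2\binom{2k}{k}>2\binom{2k-4}{k-3},$$
one of them lies outside the exceptional set. For this choice, Theorem \ref{split} gives $\dim K_{k-2,1}(Y,L)=\sum r_{u,v}$.
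\end{proof}

\begin{remark}
For $\ell=2$ all the divisors $D_J$ coincide and only four line bundles $A$ are available. The restriction $\ell\geq 3$ in Theorem \ref{levels} cannot be removed. Indeed, for $k=4$ the right-hand side is $0$ by Theorem \ref{outer}, whereas the general Prym-canonical curve of genus $8$ violates (\ref{pg}), cf. \cite{CFVV}.
\end{remark}

\section{The two outer factors}

The map $\phi_{k-2,1}$ is governed by the following elementary transformation of the trivial bundle on $E$:
$$\G:=\Ker\Bigl\{V_2\otimes\OO_E\longrightarrow\bigoplus_{j=1}^{2k}B_{|y_j}\otimes\OO_{x_j}\Bigr\}.$$
It has rank $k-1$ and degree $-2k$, and it does not depend on $A$. We show that it is semistable, starting with a general position statement.

\begin{lemma}\label{position}
Let $\Sigma$ be an irreducible surface and let $p:\Sigma\rightarrow\PP^n$ be a morphism with finite fibres and non-degenerate image. For $m\leq n$, the $m$-tuples of points whose images are linearly dependent form a subset of codimension at least $2$ in $\Sigma^m$.
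\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being empty. By the inductive hypothesis, it suffices to consider tuples for which the first $m-1$ images are independent and the last one lies in their span $\Pi$. Then $\Pi$ has codimension at least $2$, and $\dim p^{-1}(\Pi)\leq 1$ because the image of $p$ is non-degenerate.

Let $X$ be the closure of $p(\Sigma)$. A general linear space of codimension $2$ meets $X$ in finitely many points, which lie in $p(\Sigma)$ and span it. So $\Pi\cap X$ is finite for some choice of the first $m-1$ points, hence for a general choice. The tuples under consideration therefore form a set of dimension at most $2(m-1)$.
\end{proof}

\begin{proposition}\label{ss}
For general points $x_j\in E$ and $y_j\in R$, the bundle $\G$ is semistable.
\end{proposition}

\begin{proof}
The definition of $\G$ makes sense when some of the $y_j$ coincide, and semistability is an open condition. We specialize to $y_{2i-1}=y_{2i}=z_i$ for $1\leq i\leq k-1$, and we denote the two remaining pairs of points by $(x,y)$ and $(x',y')$. In the basis $e_1,\ldots,e_{k-1}$ of $V_2$ given by Lagrange interpolation at the points $z_i$, we have
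$$\G=\Ker\Bigl\{\bigoplus_{i=1}^{k-1}\OO_E(-x_{2i-1}-x_{2i})\longrightarrow\OO_x\oplus\OO_{x'}\Bigr\},$$
where the $i$-th summand is mapped by $(e_i(y),e_i(y'))$. Up to a factor independent of $i$, the ratio $e_i(y')/e_i(y)$ equals $(y-z_i)/(y'-z_i)$. These ratios are therefore general.

Let $\Sigma$ be the irreducible surface of pairs $(N,[\lambda:\lambda'])$, where $N\in\Pic^0(E)$ and $\lambda,\lambda'$ are non-zero functionals on $N_{|x}$ and $N_{|x'}$ respectively. After twisting by a line bundle of degree $2$, we are reduced to proving that
$$\G':=\Ker\Bigl\{\bigoplus_{i=1}^{k-1}N_i\stackrel{(\lambda_i,\lambda_i')}{\longrightarrow}\OO_x\oplus\OO_{x'}\Bigr\}$$
is semistable for a general point $(N_i,[\lambda_i:\lambda_i'])_i\in\Sigma^{k-1}$.

Suppose that it is not. Then $\G'$ contains a stable subsheaf $T$ of rank $\rho<k-1$ with $-2/(k-1)<\mu(T)\leq 0$. Thus $\deg(T)$ is $0$ or $-1$. If it is $0$, then $T$ is one of the pairwise non-isomorphic summands $N_i$, and none of these lies in $\G'$. So $\deg(T)=-1$ and $k-1\leq 2\rho-1$. In particular $\rho\geq 2$.

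We now fix a stable bundle $T$ of this rank and of degree $-1$. For every $N\in\Pic^0(E)$ the space $\Hom(T,N)$ has dimension $1$. Its generator $f_N$ is surjective, because a rank one quotient of $T$ has degree greater than $-1/\rho$. We obtain a morphism
$$p_T:\Sigma\longrightarrow\PP^{2\rho-1},\ \ \ (N,[\lambda:\lambda'])\mapsto\bigl[\lambda\circ f_N(x):\lambda'\circ f_N(x')\bigr]$$
to the space of lines in $T_{|x}^{\vee}\oplus T_{|x'}^{\vee}$.

A non-zero vector $w\in T_{|x}$ is annihilated by $f_N(x)$ for only finitely many $N$. Indeed, such an $f_N$ extends to the elementary transformation $T'\supset T$ of degree $0$ defined by $w$. Every quotient bundle of $T'$ of smaller rank has degree at least $0$, since the same holds for $T$. Hence $T'$ is semistable, and it has non-zero maps to at most $\rho$ line bundles of degree $0$. The same argument applies at $x'$. It follows that $p_T$ has finite fibres and, as the ratio $[\lambda:\lambda']$ is free, that its image is non-degenerate.

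A non-zero map $T\rightarrow\G'$ is the same as a linear relation among the $k-1$ points $p_T(N_i,[\lambda_i:\lambda_i'])$. By Lemma \ref{position}, such a relation exists only on a subset of codimension at least $2$ in $\Sigma^{k-1}$. For each of the finitely many ranks $\rho$, the bundles $T$ form a one-dimensional family. Therefore a general $\G'$ contains none of them, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
For $(u,v)=(1,k-2)$ we have $F_1=A$ and $G_{k-2}\cong\OO_R(1)^{\oplus(k-2)}$, while $S_{1,k-2}=V_1\otimes H^0(G_{k-2})$. Thus $\phi_{1,k-2}$ is the direct sum of $k-2$ copies of the evaluation map of the $2k$-dimensional space $H^0(E\times R,A\boxtimes\OO_R(1))$ at $2k$ general points. It is invertible.

For $(u,v)=(k-2,1)$ we have $G_1=B$ and $S_{k-2,1}=H^0(F_{k-2})\otimes V_2$, so that
$$\Ker(\phi_{k-2,1})=H^0(E,F_{k-2}\otimes\G).$$
The bundle $F_{k-2}$ is semistable of slope $2k/(k-1)$. By Proposition \ref{ss}, the bundle $F_{k-2}\otimes\G$ is semistable of degree $0$ for general points $x_j,y_j$.

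Given $\xi\in\Pic^0(E)$, we set $A':=A\otimes\xi^{\otimes(1-k)}$. The bundles $M_{A'}$ and $M_A\otimes\xi$ are stable of rank $k-1$ and degree $-k$ and have the same determinant, so they are isomorphic. Replacing $A$ by $A'$ therefore replaces $F_{k-2}$ by $F_{k-2}\otimes\xi^{\otimes(-2)}$ and leaves $\G$ unchanged. A general twist of a semistable bundle of degree $0$ on $E$ has no sections. Hence $\phi_{k-2,1}$ is injective for general $A$.
\end{proof}

\begin{remark}
In both cases we used that $S_{u,v}$ is the full space of sections of $F_u\boxtimes G_v$. For $u,v\geq 2$ it is a proper subspace, with quotient $K_{u-1,1}(E,A)\otimes K_{v-1,1}(R,B)$. For this reason the argument above does not reach the remaining factors.
\end{remark}

\begin{thebibliography}{CFVV}

\bibitem[A]{A} M. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957), 414--452.

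\bibitem[CCC]{CCC} L. Caporaso, C. Casagrande and M. Cornalba, \emph{Moduli of roots of line bundles on curves}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3733--3768.

\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.

\bibitem[CF]{CF} E. Colombo and P. Frediani, \emph{On the Koszul cohomology of canonical and Prym-canonical binary curves}, Bull. London Math. Soc. \textbf{45} (2013).

\bibitem[CFVV]{CFVV} E. Colombo, G. Farkas, A. Verra and C. Voisin, \emph{Syzygies of Prym and paracanonical curves of genus $8$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 149--156.

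\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, \emph{Equations and syzygies of $K3$ carpets and unions of scrolls}, Acta Math. Vietnam. \textbf{44} (2019), 3--29.

\bibitem[FK1]{FK1} G. Farkas and M. Kemeny, \emph{The Prym-Green Conjecture for torsion line bundles of high order}, arXiv:1509.07162.

\bibitem[FK2]{FK2} G. Farkas and M. Kemeny, \emph{The resolution of paracanonical curves of odd genus}, arXiv:1707.06297.

\bibitem[FL]{FL} G. Farkas and K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 755--795.

\bibitem[PW]{PW} S. Payne and T. Willwacher, \emph{The Prym-Green conjecture in even genera up to $30$}, arXiv:2610.05646.

\bibitem[RS]{RS} C. Raicu and S. Sam, \emph{Bi-graded Koszul modules, $K3$ carpets, and Green's conjecture}, Compositio Math. \textbf{158} (2022), 33--56.

\bibitem[T]{T} H. L. Truong, \emph{On the Prym-Green conjecture in genus $16$}, arXiv:2612.22283.

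\end{thebibliography}

\end{document}
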